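\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{Pr}}
\newcommand{\Var}{\mathrm{Var}}

\title{An asymptotically sharp form of the generalized Tuza conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $r$-uniform hypergraph $H$, let $\tau(H)$ be the least size of a family of
$(r-1)$-sets such that every edge contains one of them, and let $\nu(H)$ be the largest
number of edges no two of which share $r-1$ vertices. Generalizing Tuza's conjecture on
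triangles, Aharoni and Zerbib (2020) conjectured that
$\tau(H)\leq\lceil (r+1)/2\rceil\,\nu(H)$. We prove this asymptotically, by showing that
\[
\tau(H)\leq\left(\frac12+o(1)\right)r\,\nu(H)
\]
as $r\to\infty$, uniformly in $H$. We also prove the fractional version
$\tau^*(H)\leq\frac{r+1}{2}\,\nu(H)$ for every $r$. Both constants are best possible.
The main proof optimizes a random cover and uses the optimality conditions as the weights
in a local Caro--Wei type inequality.
\end{abstract}

\section{Introduction}

All hypergraphs below are finite and simple, and we identify a hypergraph with its set of
edges. Let $H$ be an $r$-uniform hypergraph, or \emph{$r$-graph}, with $r\geq2$. A
\emph{face} is a set of $r-1$ vertices, and two edges are \emph{adjacent} if they contain a
common face. A \emph{packing} is a set of pairwise nonadjacent edges. A \emph{cover} is a
set of faces such that every edge contains one of them. We write $\nu(H)$ for the largest
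size of a packing and $\tau(H)$ for the least size of a cover.

For a function $x$ and a set $S$, put $x(S)=\sum_{s\in S}x_s$. A \emph{fractional packing}
is a function $x\geq0$ on $H$ with $\sum_{e\supset f}x_e\leq1$ for every face $f$. By linear
programming duality, the largest value of $x(H)$ is the fractional covering number
$\tau^*(H)$. The faces of the edges in a maximal packing form a cover, so
\[
\nu(H)\leq\tau^*(H)\leq\tau(H)\leq r\,\nu(H).
\]

Tuza \cite{Tuza} conjectured that $\tau(H)\leq2\nu(H)$ when $H$ is the set of triangles of a
graph. In that setting Haxell \cite{Haxell} improved the trivial factor $3$ to $66/23$, and
Krivelevich \cite{Krivelevich} proved $\tau^*\leq2\nu$ and $\tau\leq2\tau^*$. Aharoni and
Zerbib \cite{AharoniZerbib} conjectured that every $r$-graph satisfies
\begin{equation}\label{eq:AZ}
\tau(H)\leq\left\lceil\frac{r+1}{2}\right\rceil\nu(H).
\end{equation}
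They proved this when $\nu(H)=1$, and Parker \cite{Parker} did so when $\nu(H)\leq3$. Basit
and Galvin \cite{BasitGalvin} proved that random $r$-graphs satisfy
$\tau\leq(\frac12+o(1))r\nu$ with high probability. For arbitrary $r$-graphs the two
fractional relaxations have been treated separately. Guruswami and Sandeep
\cite{GuruswamiSandeep} proved $\tau\leq(\frac12+o(1))r\tau^*$, and Basit, McGinnis, Simmons,
Sinnwell, and Zerbib \cite{BMSSZ} proved $\tau^*\leq(\frac34+o(1))r\nu$. We are not aware of
any earlier bound $\tau\leq cr\nu$ for all $r$-graphs with an absolute constant $c<1$.

Our main result is that \eqref{eq:AZ} holds asymptotically.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $r_0$ such that, for all $r\geq r_0$, every $r$-graph $H$
satisfies
\[
\tau(H)\leq\left(\frac12+\varepsilon\right)r\,\nu(H).
\]
\end{theorem}

For the fractional covering number we obtain the exact constant in every uniformity.

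\begin{theorem}\label{thm:fractional}
For every $r\geq2$, every $r$-graph $H$ satisfies $\tau^*(H)\leq\frac{r+1}{2}\,\nu(H)$.
\end{theorem}

Let $G$ be the graph on $H$ given by adjacency of edges, with open and closed neighborhoods
$N(e)$ and $N[e]$. Then $\nu(H)=\alpha(G)$, and $G$ has no induced $K_{1,r+1}$. The motivating
computation below borrows an inequality from the method by which Liu and Ning \cite{LiuNing} bounded the largest Laplacian
eigenvalue of such graphs. They take the vector to be estimated as a system of positive
vertex weights, apply the weighted Caro--Wei inequality
\begin{equation}\label{eq:CW}
\alpha(G)\geq\sum_{v}\frac{x_v}{x(N[v])}
\end{equation}
one neighborhood at a time, and pass to a quadratic form. Inequality \eqref{eq:CW} comes from
a race of exponential clocks with rates $x_v$; see \cite{BansalHarris,Caro,Wei}.

For a fractional packing, \eqref{eq:CW} gives only $\tau^*\leq r\nu$. Suppose, however, that
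each edge $e$ numbers its faces by $j(e,f)=1,\ldots,r$, and that
$\sum_{e\supset f}x_e\,r/j(e,f)\leq1$ for every $f$. Then \eqref{eq:CW} and the
Cauchy--Schwarz inequality give
\[
\frac{x(H)^2}{\nu(H)}\leq\sum_e x_e\,x(N[e])
\leq\sum_f\Big(\sum_{e\supset f}x_e\Big)^2
\leq\sum_f\sum_{e\supset f}x_e\frac{j(e,f)}{r}=\frac{r+1}{2}\,x(H).
\]
This computation explains the constant $1/2$. We construct a random cover whose analysis
ranks the faces of each edge in this way, and we read off the weights from its optimality
conditions. Clocks with fixed rates lose a logarithmic factor when the weights are small, so
we use a version of \eqref{eq:CW} in which the rates adapt as the race proceeds.

Section~\ref{sec:main} contains the proofs of both theorems. Two applications follow in
Section~\ref{sec:applications}, and the extremal examples are in
Section~\ref{sec:sharpness}.

\section{Proofs of the main theorems}
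\label{sec:main}

Fix $0<\delta\leq1/100$, and put
\[
\rho:=\left(\tfrac12+6\delta\right)r.
\]
Sums and products over $f\subset e$ run over the $r$ faces of $e$. The phrase ``for large
$r$'' means that $r$ exceeds a bound depending only on $\delta$ and, in
Lemma~\ref{lem:packing}, on $d$.

We begin with the shape of a neighborhood. Every neighbor of an edge $e$ has the form
$e-a+b$ with $a\in e$ and $b\notin e$. The neighbors with a given $a$ form the \emph{row}
$R_a$, and those with a given $b$ form the \emph{column} $C_b$. There are $r$ rows, each
column has at most $r$ members, and a row and a column have at most one member in common.

\begin{lemma}\label{lem:grid}
Two members of $N(e)$ are adjacent if and only if they lie in a common row or a common
column. An edge outside $N[e]$ has at most four neighbors in $N(e)$.
\end{lemma}

\begin{proof}
If $a\neq a'$ and $b\neq b'$, then $e-a+b$ and $e-a'+b'$ share $r-2$ vertices. If exactly one
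of $a=a'$ and $b=b'$ holds, they share $r-1$. Next, let $w\notin N[e]$ be adjacent to
$e-a+b$. Since $|w\cap e|\leq r-2$, we must have $|w\cap e|=r-2$, $a\in e\setminus w$ and
$b\in w\setminus e$. This leaves two choices for $a$ and two for $b$.
\end{proof}

We next describe the adaptive race. The reweighting rule is that of Blikstad, Svensson,
Vintan, and Wajc \cite{BSVW} for online matching. Closely related processes, and the device
of silencing the neighbors of one vertex, appear in the work of Martinsson and Steiner
\cite{MartinssonSteiner} and Martinsson \cite{Martinsson} on triangle-free graphs. We prove
everything that we use.

Let $G$ be a graph with linearly ordered vertices, let $N^-(v)$ be the set of earlier
neighbors of $v$, and let numbers $0\leq p_v\leq c_v\leq1/2$ be given. Each vertex $v$
carries a weight $W_v$, initially $p_v$. The vertices take turns in order. At the turn of
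$u$, set $P_u:=W_u$ if $W_u\leq c_u$, and $P_u:=0$ otherwise. The clock of $u$ then rings
with probability $P_u$. If it rings, every later neighbor of $u$ receives weight $0$. If it
does not, the weight of every later neighbor of $u$ is divided by $1-P_u$.

The \emph{$v$-process} consists of the turns before that of $v$, with one change: the clock
of a neighbor $u$ of $v$ never rings. The number $P_u$ is still defined as above, and the
division by $1-P_u$ is still carried out. We write $\PP_v$, $\E_v$ and $\Var_v$ for this
process, and put
\[
\Pi_v:=\prod_{u\in N^-(v)}(1-P_u).
\]

\begin{lemma}\label{lem:CW}
Suppose that any two nonadjacent vertices of $G$ have at most four common neighbors. Then
\begin{equation}\label{eq:adaptive}
\alpha(G)\geq\sum_v p_v\,\PP_v(p_v\leq c_v\Pi_v).
\end{equation}
Moreover, for each $v$ there are nonnegative random variables $Z_u$, $u\in N^-(v)$, of the
$v$-process with the following properties.
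\begin{enumerate}
\item[$(1)$] Every fixed $S\subseteq N^-(v)$ satisfies $\E_vZ(S)=p(S)$ and
$\Var_vZ(S)\leq8\sum_{u\in S}c_up_u$.
\item[$(2)$] Consider any outcome, any clique $S\subseteq N^-(v)$ and any $\kappa\geq1$. If
\[
\prod_{w\in(N^-(u)\cap N^-(v))\setminus S}(1-P_w)\geq\frac1\kappa
\quad\text{for every }u\in S,
\]
then $\prod_{u\in S}(1-P_u)\geq1-\kappa Z(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices whose clocks ring form an independent set. Consider a history of the turns
before $v$. If a neighbor of $v$ has rung, then $W_v=0$. Otherwise $W_v=p_v/\Pi_v$, and the
probability of the history is $\Pi_v$ times its probability in the $v$-process. Hence $v$
rings with probability $p_v\,\PP_v(p_v/\Pi_v\leq c_v)$, which proves \eqref{eq:adaptive}.

Now work in the $v$-process, and let $u\in N^-(v)$. Start $Z_u$ at $p_u$. At the turn of each
$w\in N^-(u)\setminus N(v)$, provided that currently $Z_u\leq c_u$, multiply $Z_u$ by $0$ if
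$w$ rings and by $1/(1-P_w)$ if it does not. This is a martingale with values in $[0,2c_u]$,
and we also write $Z_u$ for its final value. Thus $\E_vZ_u=p_u$ and $\Var_vZ_u\leq2c_up_u$.

At most four of these martingales change at any one turn. So the squared increment of $Z(S)$
is at most four times the sum of the squared increments of its terms. Martingale increments
are orthogonal, and therefore $\Var_vZ(S)\leq4\sum_{u\in S}\Var_vZ_u$. This proves (1).

We claim that
\begin{equation}\label{eq:Z}
P_u\prod_{w\in N^-(u)\cap N^-(v)}(1-P_w)\leq Z_u.
\end{equation}
If $Z_u$ never exceeds $c_u$, then \eqref{eq:Z} holds with equality when $P_u$ is replaced by
the weight of $u$ at its turn, and this weight is at least $P_u$. Otherwise $W_u>c_u$ at the
first moment when $Z_u>c_u$. Afterwards $W_u$ can decrease only by dropping to $0$, so
$P_u=0$. This proves the claim. In the situation of (2), telescoping and \eqref{eq:Z} give
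\[
1-\prod_{u\in S}(1-P_u)=\sum_{u\in S}P_u\prod_{w\in S,\ w<u}(1-P_w)\leq\kappa Z(S).
\qedhere
\]
\end{proof}

Call a function $q\geq0$ on $H$ \emph{$\eta$-admissible} if $H$ has a linear order for which
the numbers $s_f(e):=\sum_{g<e,\ g\supset f}q_g$ satisfy
\begin{equation}\label{eq:admissible}
s_f(e)\leq1\quad(f\subset e),\qquad
q_e\leq\frac{2\eta}{r}\prod_{f\subset e}\big(1-s_f(e)\big)
\end{equation}
for every edge $e$. The following lemma turns an admissible function and a subhypergraph of
bounded degree into a single packing. The subhypergraph is handled through the columns of
each neighborhood, and the function through the rows.

\begin{lemma}\label{lem:packing}
For every $d\geq1$ there is $\eta(d)>0$, depending only on $d$ and $\delta$, such that the
following holds for large $r$. Let $H_1\subseteq H$ be $r$-graphs such that every face lies
in at most $d$ edges of $H_1$, and let $q$ be an $\eta(d)$-admissible function on $H$. Then
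\[
\nu(H)\geq(1-7\delta)\left(\frac{|H_1|}{r}+q(H)\right).
\]
\end{lemma}

\begin{proof}
Set
\[
B:=\exp(2d/\delta),\qquad\gamma:=\frac{\delta^3}{16d},\qquad\eta(d):=\frac{\gamma}{8B}.
\]
List the edges of $H_1$ first, followed by those of $H_2:=H\setminus H_1$ in the order given
by \eqref{eq:admissible}. Run the race on $G$ with
\[
p_e=\frac{1-4\delta}{r},\quad c_e=\frac Br\quad(e\in H_1),\qquad
p_e=(1-4\delta)q_e,\quad c_e=\frac\gamma r\quad(e\in H_2).
\]
By Lemma~\ref{lem:grid}, Lemma~\ref{lem:CW} applies. Fix $e\in H$, work in the $e$-process,
and put $N_i:=N^-(e)\cap H_i$. We show that $p_e\leq c_e\Pi_e$ with probability at least
$1-2\delta$.

We first treat $N_1$. Each row contains at most $d$ members of $N_1$, so $p(N_1)\leq d$. Each
column has at most $r$ members, so $p(N_1\cap C_b)\leq1-4\delta$. By Lemma~\ref{lem:CW}\,(1)
and Chebyshev's inequality, the event
\begin{equation}\label{eq:event1}
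Z(N_1)\leq2d\quad\text{and}\quad Z(N_1\cap C_b)\leq1-3\delta\ \text{ for every }b
\end{equation}
fails with probability at most
\[
\frac{8Bd}{r}+\sum_b\frac{8B\,p(N_1\cap C_b)}{\delta^2r}\leq\frac{16Bd}{\delta^2r}\leq\delta
\]
for large $r$. Assume \eqref{eq:event1}.

Let $u\in N_1\cap C_b$. An earlier common neighbor of $u$ and $e$ lies in $N_1$, and it lies
in $C_b$ or in the row of $u$. Since $(1-B/r)^d\geq1/(1+\delta)$ for large $r$,
Lemma~\ref{lem:CW}\,(2) gives
\[
L_b:=\prod_{u\in N_1\cap C_b}(1-P_u)\geq1-(1+\delta)Z(N_1\cap C_b).
\]
Here $(1+\delta)Z(N_1\cap C_b)\leq1-2\delta$, and $1-x\geq\exp(-x/(2\delta))$ for
$0\leq x\leq1-2\delta$. Consequently
\begin{equation}\label{eq:columns}
\prod_{u\in N_1}(1-P_u)=\prod_bL_b
\geq\exp\left(-\frac{(1+\delta)Z(N_1)}{2\delta}\right)\geq\frac1B.
\end{equation}
If $e\in H_1$, then $N_2=\emptyset$, and \eqref{eq:columns} gives $p_e\leq c_e\Pi_e$.

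Now let $e\in H_2$. Call a column $C_b$ \emph{heavy} if $L_b<1/(1+\delta)$. By
\eqref{eq:columns}, the number of heavy columns is at most
$\log B/\log(1+\delta)\leq h:=4d/\delta^2$. Let $N'$ consist of the members of $N_2$ in heavy
columns. Then $|N'|\leq hr$, so
\begin{equation}\label{eq:heavy}
\prod_{u\in N'}(1-P_u)\geq1-h\gamma\geq\frac12.
\end{equation}

For $a\in e$ put $S_a:=(N_2\setminus N')\cap R_a$. Let $u\in S_a$ lie in the column $C_b$,
which is not heavy. Every earlier common neighbor of $u$ and $e$ outside $S_a$ belongs to one
of the sets
\[
N_1\cap C_b,\qquad N_2\cap C_b,\qquad N_1\cap R_a,\qquad N'\cap R_a.
\]
The products of $1-P_w$ over these four sets are at least $1/(1+\delta)$, $1-\gamma$,
$(1-B/r)^d$ and $(1-\gamma/r)^h$, respectively. For large $r$ the product of these bounds is
at least $1/(1+2\delta)$. Writing $Y_a:=Z(N_2\cap R_a)\geq Z(S_a)$, we obtain from
Lemma~\ref{lem:CW}\,(2) that
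\begin{equation}\label{eq:rows}
\prod_{u\in S_a}(1-P_u)\geq1-(1+2\delta)Y_a.
\end{equation}

Put $s_a:=s_{e-a}(e)$. The set $N_2\cap R_a$ is not random, so Lemma~\ref{lem:CW}\,(1) gives
$\E_eY_a\leq(1-4\delta)s_a$ and $\Var_eY_a\leq8\gamma s_a/r$. Define
\[
\zeta_a:=\frac{(Y_a-\E_eY_a)^2}{\delta s_a},
\]
with $\zeta_a:=0$ if $s_a=0$, in which case $Y_a=0$. Then
$\E_e\sum_a\zeta_a\leq8\gamma/\delta$. By Markov's inequality, the event
$\sum_a\zeta_a\leq\delta/2$ fails with probability at most $16\gamma/\delta^2\leq\delta$.
Assume that it holds together with \eqref{eq:event1}.

Since $2|Y_a-\E_eY_a|\leq\delta s_a+\zeta_a$, we have
$(1+2\delta)Y_a\leq(1-\delta)s_a+\zeta_a$. Since $1-(1-\delta)s_a\geq\delta$, it follows that
\[
1-(1+2\delta)Y_a\geq\big(1-(1-\delta)s_a\big)\left(1-\frac{\zeta_a}{\delta}\right)
\geq(1-s_a)\left(1-\frac{\zeta_a}{\delta}\right).
\]
Also $\prod_a(1-\zeta_a/\delta)\geq1/2$. Multiplying \eqref{eq:columns}, \eqref{eq:heavy} and
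the inequalities \eqref{eq:rows}, and then using \eqref{eq:admissible}, we get
\[
c_e\Pi_e\geq\frac{\gamma}{4Br}\prod_{a\in e}(1-s_a)\geq q_e\geq p_e.
\]

Therefore \eqref{eq:adaptive} yields
$\nu(H)\geq(1-2\delta)(1-4\delta)\big(|H_1|/r+q(H_2)\big)$. Finally,
$q(H_1)\leq2\eta(d)|H_1|/r\leq\delta|H_1|/r$, and the lemma follows.
\end{proof}

We turn to covers. For a function $\psi\geq0$ on the faces and an edge $e$, define
\begin{equation}\label{eq:phi}
\phi_e(\psi):=\max_{y\in[1/r,1]^r}\
\Big(1-\frac1\rho\sum_{f\subset e}\frac{\psi_f}{y_f}\Big)\prod_{f\subset e}(1-y_f).
\end{equation}
The choice $y_f=1$ shows that $\phi_e\geq0$. We shall use the following lower bound. If
$z_f\in[0,1]$ and $\pi_f\geq0$ satisfy $\psi_f\leq\pi_fz_f$ for all $f\subset e$, and
$\sum_{f\subset e}\pi_f\leq(1-\delta)\rho$, then
\begin{equation}\label{eq:witness}
\prod_{f\subset e}(1-z_f)\leq\frac4\delta\,\phi_e(\psi).
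\end{equation}
Indeed, take $y_f=\max\{z_f,1/r\}$. The first factor in \eqref{eq:phi} is then at least
$\delta$, while $1-y_f\geq(1-z_f)(1-1/r)$ and $(1-1/r)^r\geq1/4$.

The next lemma rounds $\psi$ to a set of faces. Sums of vertex labels were used to build
Tur\'an systems by Frankl and R\"odl \cite{FranklRodl}, and to round fractional covers by
Guruswami and Sandeep \cite{GuruswamiSandeep}. Rounding by thresholds goes back to Lov\'asz
\cite{Lovasz}. The reserved vertices below adapt an idea of Pikhurko \cite{Pikhurko}: a face
that omits a vertex from one part of an edge can detect a failure on the other part.

\begin{lemma}\label{lem:cover}
There is $\Gamma\geq1$, depending only on $\delta$, such that the following holds for large
$r$. For every $r$-graph $H$ and every function $\psi\geq0$ on the faces, there is a random
set $T$ of faces such that
\[
\E|T|\leq(1+\delta)\sum_f\psi_f+\delta r\,\nu(H),
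\]
and every edge $e$ satisfies
$\PP(e\text{ contains no member of }T)\leq\Gamma\phi_e(\psi)$.
\end{lemma}

\begin{proof}
All the following choices are independent. Each vertex is \emph{reserved} with probability
$\delta$. Each unreserved vertex $a$ receives a uniform label
$\ell_a\in\mathbb{R}/\mathbb{Z}$, and $\ell_0$ is one more uniform element of
$\mathbb{R}/\mathbb{Z}$. Each face $f$ receives a uniform number $\xi_f\in[0,1)$.

For a set $S$ of vertices, let $\sigma(S)\in[0,1)$ represent $\ell_0$ plus the sum of the
labels in $S$. The \emph{mark} of $a$ in $S$ is $\sigma(S-a)$ if $a\in S$ is unreserved, and
$\infty$ if it is reserved. Let $n_S(x)$ be the number of marks in $S$ that are smaller than
$x$. The variable $\sigma(S)$ is uniform and independent of the vertex data, and a finite
mark equals $\sigma(S)-\ell_a$ modulo $1$. Hence the marks in $S$ are independent and
identically distributed, and each is smaller than $x\in[0,1]$ with probability $(1-\delta)x$.

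Call $S$ \emph{unbalanced} if some arc $J$ of $\mathbb{R}/\mathbb{Z}$ contains fewer than
$(1-\delta)r|J|-r^{2/3}$ of the labels in $S$. Every subset of an unbalanced set is
unbalanced. Apply Hoeffding's inequality to the at most $r^2$ arcs with endpoints in
$\frac1r\mathbb{Z}$. Since every arc $J$ with $|J|>2/r$ contains such an arc of length at
least $|J|-2/r$, a given face is unbalanced with probability at most
$r^2\exp(-2(r^{2/3}-3)^2/r)$. This is at most $\delta$ for large $r$.

Put $D:=8\delta^{-5}$, and call $S$ \emph{deficient} if $n_S(x)<(1-4\delta)rx$ for some
$x\in[D/r,1]$. If a face $f$ is deficient, then $n_f(x_i)<(1-3\delta)rx_i$ for one of the
points $x_i=(1+\delta)^iD/r\leq1$, $i\geq0$. For large $r$, the variable $n_f(x_i)$ has mean
at least $(1-2\delta)rx_i$ and variance at most $rx_i$. By Chebyshev's inequality,
\[
\PP(f\text{ is deficient})\leq\sum_{i\geq0}\frac{1}{\delta^2D(1+\delta)^i}
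\leq\frac{2}{\delta^3D}=\frac{\delta^2}{4}.
\]

Fix a maximum packing $M$. Let $T$ consist of
\begin{enumerate}
\item[(a)] the faces $f$ with $\sigma(f)<\psi_f$;
\item[(b)] the deficient faces $f$ with $\xi_f<4\psi_f/\delta$;
\item[(c)] the unbalanced faces of the edges in $M$.
\end{enumerate}
The expected numbers of faces of these three types are at most $\sum_f\psi_f$,
$\delta\sum_f\psi_f$ and $\delta r\nu(H)$. This proves the bound on $\E|T|$.

Fix an edge $e$, and say that $e$ is \emph{missed} if it contains no member of $T$. Some face
of $e$ lies in an edge of $M$, so by (c) an unbalanced edge is never missed. List the faces
of $e$ as $f_j=e-a_j$ so that the values $\psi_j:=\psi_{f_j}$ satisfy
$\psi_1\leq\cdots\leq\psi_r$. By (a), we may assume that $\psi_r<1$.

If $e$ is missed, then the mark of $a_j$ in $e$ is at least $\psi_j$ for every $j$. Condition
on the multiset of marks in $e$, and reveal the marks of $a_r,a_{r-1},\ldots,a_1$ in this
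order. Suppose that $a_r,\ldots,a_{j+1}$ have passed their tests. Then all $n_e(\psi_j)$
marks smaller than $\psi_j$ are among the $j$ remaining ones, which are arranged uniformly.
Thus the conditional probability that all tests are passed is
\begin{equation}\label{eq:permanent}
\prod_{j=1}^r\Big(1-\frac{n_e(\psi_j)}{j}\Big)_+,
\end{equation}
where $x_+=\max\{x,0\}$.

For $0<\theta\leq\delta/2$, let $\mathcal{E}_\theta$ be the event that
$n_e(x)\geq(1-4\delta)rx$ for all $x\in[\theta,1]$. It depends only on the multiset of marks.
Set
\[
\pi_j:=\frac{j/r+\delta}{1-5\delta},\qquad z_j:=\frac{\psi_j}{\pi_j}.
\]
Then $\delta\leq\pi_j\leq2$, and for large $r$,
\[
\sum_{j=1}^r\pi_j\leq\frac{(\frac12+2\delta)r}{1-5\delta}\leq(1-\delta)\rho.
\]
On $\mathcal{E}_\theta$ we have $n_e(\psi_j)/j\geq(1+\delta)z_j$ whenever
$\psi_j\geq\theta$. We claim that
\begin{equation}\label{eq:regular}
\PP(\mathcal{E}_\theta\text{ holds and }e\text{ is missed})
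\leq\frac4\delta\exp\bigg(\frac{2r\theta}{\delta}
-\frac\delta2\sum_{j:\,\psi_j\geq\theta}\psi_j\bigg)\phi_e(\psi).
\end{equation}
If $\psi_j<\theta$, then $z_j\leq\theta/\delta\leq1/2$, so the $j$th factor in
\eqref{eq:permanent} is at most $1\leq(1-z_j)\exp(2\theta/\delta)$. If some $j$ with
$\psi_j\geq\theta$ has $(1+\delta)z_j\geq1$, then the left side of \eqref{eq:regular} is $0$.
Otherwise all $z_j$ are less than $1$, and for $\psi_j\geq\theta$ the $j$th factor is at most
\[
1-(1+\delta)z_j\leq(1-z_j)(1-\delta z_j)\leq(1-z_j)\exp(-\delta\psi_j/2).
\]
Multiplying these bounds and applying \eqref{eq:witness} proves \eqref{eq:regular}.

Suppose first that more than $\delta r/4$ of the $\psi_j$ are at least $\delta/4$. Take
$\theta=r^{-1/4}$. If $e$ is not unbalanced, then $n_e(x)\geq(1-\delta)rx-r^{2/3}$ for all
$x\in[0,1]$, so $\mathcal{E}_\theta$ holds for large $r$. The exponent in \eqref{eq:regular}
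is at most $2r^{3/4}/\delta-\delta^3r/32$, which is negative for large $r$. Hence $e$ is
missed with probability at most $(4/\delta)\phi_e(\psi)$.

Suppose next that at most $\delta r/4$ of the $\psi_j$ are at least $\delta/4$. By
\eqref{eq:regular} with $\theta=D/r$, the probability that $e$ is missed and not deficient is
at most $(4/\delta)\exp(2D/\delta)\phi_e(\psi)$.

If $a_j$ is reserved, then $n_{f_j}=n_e$ on $[0,1]$. So if $e$ is deficient and missed, then
by (b) there is no $j$ for which $a_j$ is reserved and $\xi_{f_j}<4\psi_j/\delta$. The
probability that there is no such $j$ equals $\prod_j(1-z'_j)$, where
$z'_j:=\min\{\delta,4\psi_j\}$. Put $\pi'_j:=1/4$ if $\psi_j<\delta/4$, and
$\pi'_j:=1/\delta$ otherwise. Then $\psi_j\leq\pi'_jz'_j$ and
$\sum_j\pi'_j\leq r/2\leq(1-\delta)\rho$. By \eqref{eq:witness}, the product is at most
$(4/\delta)\phi_e(\psi)$.

The lemma therefore holds with $\Gamma:=(8/\delta)\exp(2D/\delta)$.
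\end{proof}

The two sides are linked by the quantity
\[
\Phi(\eta):=\min_{\psi\geq0}\bigg(\sum_f\psi_f+\eta\sum_{e\in H}\phi_e(\psi)\bigg),
\qquad\eta>0.
\]
The minimum exists because each $\phi_e$ is continuous and nonnegative. Clearly $\Phi$ is
nonnegative and nondecreasing. We now show that a minimizer supplies the weights needed in
Lemma~\ref{lem:packing}.

\begin{lemma}\label{lem:duality}
For every $\eta>0$ there is an $\eta$-admissible function $q$ on $H$ with
$\Phi(\eta)=\rho\,q(H)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a minimizer. For each edge $e$, choose a maximizer $(y_{e,f})_{f\subset e}$ in
\eqref{eq:phi}, and put
\[
q_e:=\frac\eta\rho\prod_{f\subset e}(1-y_{e,f}).
\]
If $\phi_e(\psi)>0$, the maximizer is unique, because the logarithm of the expression in
\eqref{eq:phi} is strictly concave on the convex set where that expression is positive. If
$\phi_e(\psi)=0$, every maximizer has $\prod_f(1-y_f)=0$. Otherwise the first factor would
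vanish, and increasing all $y_f$ slightly would give a positive value.

We use Danskin's theorem \cite{Danskin} in the following form. A maximum of affine functions,
whose coefficients depend continuously on a parameter in a compact set, is differentiable at
every point where all maximizing functions have the same gradient, and this common gradient
is its gradient. In both cases above we obtain
$\eta\,\partial\phi_e/\partial\psi_f=-q_e/y_{e,f}$ for $f\subset e$. The minimality of $\psi$
now gives
\begin{equation}\label{eq:KKT}
\sum_{e\supset f}\frac{q_e}{y_{e,f}}\leq1\quad\text{for every face }f,
\quad\text{with equality if }\psi_f>0.
\end{equation}
Hence
\[
\Phi(\eta)=\sum_f\psi_f+\sum_eq_e\Big(\rho-\sum_{f\subset e}\frac{\psi_f}{y_{e,f}}\Big)
=\rho\,q(H).
\]

It remains to order the edges. If $q_e>0$, then $\phi_e(\psi)>0$, and we set
\[
t_e:=\Big(\rho-\sum_{f\subset e}\frac{\psi_f}{y_{e,f}}\Big)^{-1}>0.
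\]
At the maximizer, the logarithmic derivative of the expression in \eqref{eq:phi} with respect
to $y_f$ is $t_e\psi_f/y_{e,f}^2-1/(1-y_{e,f})$. It vanishes if $y_{e,f}>1/r$, and it is
nonpositive if $y_{e,f}=1/r$. Therefore
\[
y_{e,f}=\max\{1/r,\ \omega(t_e\psi_f)\},
\]
where $\omega$ is the inverse of the increasing function $y\mapsto y^2/(1-y)$ on $[0,1)$.

List the edges with $q_e>0$ in nondecreasing order of $t_e$, followed by the other edges. If
$q_e>0$ and $g<e$ shares the face $f$ with $e$, then $y_{g,f}\leq y_{e,f}$. By
\eqref{eq:KKT},
\[
s_f(e)\leq y_{e,f}\sum_{g<e,\ g\supset f}\frac{q_g}{y_{g,f}}\leq y_{e,f}.
\]
Since $\rho\geq r/2$, this gives \eqref{eq:admissible} for $e$. If $q_e=0$, then
\eqref{eq:admissible} follows from $s_f(e)\leq1$, which is a consequence of \eqref{eq:KKT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\delta\leq\min\{\varepsilon/15,1/100\}$, and put $m:=\lceil1/\delta\rceil$. With
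$\eta(\cdot)$ and $\Gamma$ from Lemmas~\ref{lem:packing} and~\ref{lem:cover}, define
\[
\eta_0:=\eta(1),\qquad d_i:=\Gamma/\eta_i,\qquad
\eta_{i+1}:=\min\{\eta_i,\eta(d_i)\}\qquad(0\leq i<m).
\]
These numbers depend only on $\delta$. Let $r\geq1/\delta$ be large enough for
Lemma~\ref{lem:cover}, and for Lemma~\ref{lem:packing} with each of $1,d_0,\ldots,d_{m-1}$.
Write $\nu:=\nu(H)$.

Lemma~\ref{lem:duality} and Lemma~\ref{lem:packing} with $H_1=\emptyset$ give
$\Phi(\eta_0)\leq\rho\nu/(1-7\delta)\leq r\nu$. Since $\Phi\geq0$, there is $i<m$ with
\begin{equation}\label{eq:plateau}
\Phi(\eta_i)\leq\Phi(\eta_{i+1})+\delta r\nu.
\end{equation}

For a set $T$ of faces, let $U(T)$ be the set of edges that contain no member of $T$. Apply
Lemma~\ref{lem:cover} to a minimizer in the definition of $\Phi(\eta_i)$. Using
$\Phi(\eta_i)\leq r\nu$ and \eqref{eq:plateau}, we find
\[
\E\left(|T|+\frac{|U(T)|}{d_i}\right)\leq(1+\delta)\Phi(\eta_i)+\delta r\nu
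\leq\Phi(\eta_{i+1})+3\delta r\nu.
\]
Now let $T$ minimize $|T|+|U(T)|/d_i$ among all sets of faces, and put $H_1:=U(T)$. Then
$|T|\leq\Phi(\eta_{i+1})+3\delta r\nu$. Moreover, every face lies in at most $d_i$ edges of
$H_1$, since otherwise adding it to $T$ would give a smaller value.

Take a maximal collection of disjoint pairs of adjacent edges in $H_1$. Each pair is covered
by one face, and the unpaired edges form a packing. Hence $\tau(H_1)\leq(|H_1|+\nu)/2$.

Let $q$ be given by Lemma~\ref{lem:duality} for $\eta_{i+1}$. It is $\eta(d_i)$-admissible,
so Lemma~\ref{lem:packing} applies to $H_1$ and $q$. Since $\rho\geq r/2$, we conclude that
\begin{align*}
\tau(H)\leq|T|+\tau(H_1)
&\leq\rho\left(q(H)+\frac{|H_1|}{r}\right)+\frac\nu2+3\delta r\nu\\
&\leq\frac{\rho\nu}{1-7\delta}+4\delta r\nu
\leq\left(\frac12+15\delta\right)r\nu.
\qedhere
\end{align*}
\end{proof}

For Theorem~\ref{thm:fractional}, the race with fixed rates is enough, provided that it is
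run inside the cliques left free by a nearly maximum packing. The first count below is the
one used for the fractional form of Reed's conjecture \cite{MolloyReed}. A related weighted
count appears in the localized Caro--Wei bound of Abiad, Kumar, and Pragada \cite{AKP}.

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Let $x$ be a fractional packing with $x(H)=\tau^*(H)$. Deleting edges does not increase
$\nu$, so we may assume that $H\neq\emptyset$ and that all $x_e$ are positive. Write
$\nu:=\nu(H)$.

For a packing $M'$ of size $\nu-1$, let $Q(M')$ be the set of edges that extend it to a
packing of size $\nu$. This set is a clique of $G$. If $M$ is a maximum packing, then every
edge lies in $N[e]$ for some $e\in M$, and it lies in $Q(M-e)$ if this $e$ is unique. Hence
\begin{equation}\label{eq:double}
2x(H)\leq\sum_{e\in M}\big(x(N[e])+x(Q(M-e))\big).
\end{equation}

In a race on a nonempty clique $Q$, the edge $e$ wins with probability $x_e/x(Q)$. We claim
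that
\begin{equation}\label{eq:clique}
\sum_{e\in Q}\frac{x_e}{x(Q)}\big(x(N[e])+x(Q)\big)\leq r+1.
\end{equation}
Since $x(N[e])\leq x_e+r(1-x_e)$, the left side is at most
\[
r+x(Q)-\frac{r-1}{x(Q)}\sum_{e\in Q}x_e^2.
\]
This proves \eqref{eq:clique} if $x(Q)\leq1$. Otherwise the edges of $Q$ have no common face,
so by Lemma~\ref{lem:grid} they lie in a common set of $r+1$ vertices. Thus
$2\leq|Q|\leq r+1$. Any two edges of $Q$ have total weight at most $1$, so
$x(Q)\leq(r+1)/2$. Also $\sum_{e\in Q}x_e^2\geq x(Q)^2/(r+1)$. The last display is therefore
at most $r+2x(Q)/(r+1)\leq r+1$, as claimed.

For a packing $M$ put $w(M):=\prod_{e\in M}x_e$. Multiply \eqref{eq:double} by $w(M)$, sum
over all maximum packings $M$, and group the terms by $M'=M-e$. By \eqref{eq:clique},
\[
2x(H)\sum_Mw(M)\leq(r+1)\sum_{M'}w(M')\,x(Q(M'))=(r+1)\,\nu\sum_Mw(M).
\]
Dividing by $2\sum_Mw(M)$ completes the proof.
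\end{proof}

\section{Applications to simplices and axis-parallel lines}
\label{sec:applications}

Tuza's conjecture asks how many edges must be deleted from a graph to destroy all its
triangles. The corresponding object in an $(r-1)$-graph is the \emph{simplex}, the complete
$(r-1)$-graph on $r$ vertices. In this section $\varepsilon>0$ is fixed, and $r_0$ is as in
Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:simplex}
Let $r\geq r_0$, and let $F$ be an $(r-1)$-graph that does not contain $k+1$ pairwise
edge-disjoint simplices. Then $F$ can be made simplex-free by deleting at most
$(\frac12+\varepsilon)rk$ edges.
\end{corollary}

\begin{proof}
Let $H$ consist of the vertex sets of the simplices of $F$. Two edges of $H$ are adjacent
exactly when the corresponding simplices share an edge, so $\nu(H)\leq k$. A minimum cover of
$H$ consists of edges of $F$, and deleting them destroys every simplex. Apply
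Theorem~\ref{thm:main}.
\end{proof}

Our second application concerns a finite set $X\subseteq A_1\times\cdots\times A_r$. An
\emph{axis-parallel line} is obtained by fixing all coordinates but one. For $r=2$, K\"onig's
theorem says that the least number of such lines covering $X$ equals the largest number of
points of $X$ with no two on a common line. In high dimension we have the following
approximate version.

\begin{corollary}\label{cor:lines}
Let $r\geq r_0$, and suppose that every subset of $X$ with pairwise Hamming distances at
least $2$ has at most $k$ points. Then $X$ can be covered by at most
$(\frac12+\varepsilon)rk$ axis-parallel lines.
\end{corollary}

\begin{proof}
We may assume that the sets $A_i$ are disjoint. Regard each point of $X$ as the set of its
$r$ coordinates. The faces of the resulting edges correspond to the axis-parallel lines that
meet $X$, and packings correspond to subsets with pairwise distances at least $2$. Apply
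Theorem~\ref{thm:main}.
\end{proof}

Since $\nu\leq\tau^*$, Theorem~\ref{thm:main} also contains the estimate
$\tau\leq(\frac12+o(1))r\tau^*$ of \cite{GuruswamiSandeep}, although not its explicit error
term. It likewise extends the asymptotic bound of \cite{BasitGalvin} from random $r$-graphs
to all $r$-graphs.

\section{Complete hypergraphs and sharpness}
\label{sec:sharpness}

Let $K_{r+1}^{(r)}$ be the complete $r$-graph on $r+1$ vertices. It is the example behind
\eqref{eq:AZ} in \cite{AharoniZerbib}, and it shows that both theorems are sharp for every
value of the packing number.

\begin{proposition}\label{prop:sharp}
Let $r\geq2$ and $k\geq1$, and let $H$ consist of $k$ vertex-disjoint copies of
$K_{r+1}^{(r)}$. Then
\[
\nu(H)=k,\qquad\tau^*(H)=\frac{r+1}{2}\,k,\qquad
\tau(H)=\left\lceil\frac{r+1}{2}\right\rceil k.
\]
\end{proposition}

\begin{proof}
Two edges are adjacent exactly when they belong to the same copy, so $\nu(H)=k$. Every face
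lies in at most two edges. Hence the constant function $1/2$ is a fractional packing, and
Theorem~\ref{thm:fractional} shows that it is optimal. For the same reason each copy requires
at least $\lceil(r+1)/2\rceil$ faces in a cover. Splitting its $r+1$ edges into pairs, with at
most one edge left over, shows that this many suffice.
\end{proof}

Combining Theorem~\ref{thm:main} with Proposition~\ref{prop:sharp}, we obtain
\[
\lim_{r\to\infty}\ \frac1r\,\sup_H\frac{\tau(H)}{\nu(H)}=\frac12,
\]
where the supremum is over all nonempty $r$-graphs. We do not prove the exact inequality
\eqref{eq:AZ}. The threshold $r_0$ in our proof is very large, because the numbers $\eta_i$
are defined by iteration, and Theorem~\ref{thm:main} gives no information on Tuza's original
case $r=3$.

\section*{Declaration on the use of AI}

The proofs and the text of this paper were produced by an AI system. They have not been
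independently refereed.

\end{document}
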